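\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{oss}[thm]{Remark}
\newcommand{\g}{\mathbf{g}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Closed causal geodesics in rotating black holes]{Existence and non-existence of closed causal geodesics in Myers--Perry and Kerr--(anti-)de Sitter spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Myers--Perry and Kerr--(anti-)de Sitter spacetimes generalize the Kerr black hole to any dimension and any cosmological constant. Their analytic extensions are known to contain closed timelike curves. We prove that in even dimension no null geodesic is closed or remains in a compact set. The same holds for timelike geodesics if the cosmological constant is non-negative or the dimension is four. In contrast, in every odd dimension $D\ge5$ and for every cosmological constant, an open set of these black holes contains closed timelike geodesics, and closed null geodesics occur too.
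\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

\subsection{Rotating black holes and causality}

Carter \cite{Carter} observed that the analytic extension of the Kerr black hole contains closed timelike curves. None of them is the orbit of a freely falling body. Indeed, Sanzeni excluded closed and bounded null geodesics \cite{S1} and closed timelike geodesics \cite{S2} for $|a|<M$, and Sanzeni and Mosani \cite{SM} excluded closed null geodesics for $|a|\ge M$. This may be regarded as a weak form of chronology protection \cite{Hawking}. It does not follow from the field equations alone: closed timelike geodesics occur in some other exact solutions \cite{BS}, and charged particles can have closed orbits in the Kerr--Newman spacetime \cite{CSS}.

The Kerr metric belongs to a larger family of vacuum black holes. Carter \cite{Carter2} added a cosmological constant, Myers and Perry \cite{MP} found the asymptotically flat solutions in all dimensions, and Gibbons, L\"u, Page and Pope \cite{GLPP} combined the two generalizations. When all rotation parameters are non-zero, the metrics extend to negative $r$ in even dimension and to negative $r^2$ in odd dimension. Closed timelike curves appear in both extensions, see \cite[\S1.2.4]{Myers} and \cite[\S2.3]{GK}. To our knowledge, it has been open whether such curves can be geodesics when the dimension exceeds four or the cosmological constant is non-zero. We show that the answer depends on the parity of the dimension.

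\subsection{Results}

The metrics have dimension $D$ and satisfy $\mathrm{Ric}=(D-1)\lambda\g$. Their parameters are
\begin{equation}\label{parameters}
M>0,\qquad 0<a_1\le\dots\le a_n,\qquad \Xi_i:=1+\lambda a_i^2>0,
\end{equation}
where $n=\lfloor (D-1)/2\rfloor$. The Myers--Perry case is $\lambda=0$. The extensions we use are defined in \S\ref{sec:spacetimes}.

A \emph{ray} is a geodesic $\gamma\colon[0,b)\to\mathcal M$, $b\le\infty$, which cannot be extended past $b$. It is \emph{bounded} if its image lies in a compact set. Going repeatedly around a closed geodesic gives a bounded ray.

\begin{thm}\label{thm:even}
Let $K^*$ be the Kerr-star spacetime of even dimension $D\ge4$, with any $\lambda\in\R$ and any parameters \eqref{parameters}.
\begin{enumerate}
\item There are no bounded null rays, and hence no closed null geodesics, in $K^*$.
\item If $\lambda\ge0$ or $D=4$, there are no bounded timelike rays, and hence no closed timelike geodesics, in $K^*$.
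\end{enumerate}
\end{thm}

No assumption is made on the horizons, so extremal black holes and naked singularities are included.

\begin{thm}\label{thm:odd}
Let $D\ge5$ be odd and $\lambda\in\R$. Consider the parameters \eqref{parameters} giving a black hole with non-degenerate event and Cauchy horizons. For a non-empty open set of them there is a closed timelike geodesic behind the Cauchy horizon, and for some of them there is a closed null geodesic.

For $D=5$ and $\lambda=0$, every black hole with
\begin{equation}\label{threshold}
a_2^2-a_1^2>2a_1\sqrt{2M}
\end{equation}
contains a closed timelike geodesic. In the case of equality it contains a closed null geodesic.
\end{thm}

\begin{cor}
Let $\lambda\ge0$ and $D\ge4$. The black holes with parameters \eqref{parameters} are all free of closed causal geodesics if and only if $D$ is even.
\end{cor}

For $D=4$ and $\lambda=0$, Theorem \ref{thm:even} recovers the results quoted above. Our contribution is the cases $D\ge5$ and $\lambda\ne0$. Two questions are not settled here: the timelike case for $\lambda<0$ and even $D\ge6$, and the necessity of \eqref{threshold}.

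\subsection{Geodesic motion in higher dimensions}

Chen, L\"u and Pope \cite{CLP} found coordinates in which the radial and latitudinal variables enter the metric symmetrically. In these coordinates the geodesic flow was shown to be completely integrable \cite{PKVK} and the Hamilton--Jacobi equation to be separable \cite{FKK}. Orbits in five dimensions were studied in \cite{DKLR}, and stable bound orbits in six dimensions were found by Igata \cite{Igata}.

The idea behind Theorem \ref{thm:even} is taken from \cite{S1}. Although $t$ need not be monotone along a trapped geodesic, its increment over a whole latitudinal oscillation is positive. In \cite{S1} this is reduced to an inequality between complete elliptic integrals. In dimension $2n+2$ there are $n$ coupled oscillations and the integrals are hyperelliptic. We prove the corresponding inequality with the Poisson representation of the quasi-momentum, a tool from the spectral theory of Hill's operator \cite{MO,KK}. For $\lambda<0$, timelike geodesics also oscillate radially, and we average a second time by a virial argument.

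Theorem \ref{thm:odd} is more elementary. It uses the classical fact that the orbit of a Killing field through a critical point of its squared norm is a geodesic. The relevant norm appears in \cite[(1.26)]{Myers}, in the discussion of closed timelike curves.

\subsection{Organization of the paper}

The spacetimes are defined in \S\ref{sec:spacetimes}, and the separated geodesic equations are stated in \S\ref{sec:geodesics}. The averaging is carried out in \S\ref{sec:properties}. Theorems \ref{thm:even} and \ref{thm:odd} are proved in \S\ref{sec:even} and \S\ref{sec:odd}. Two inequalities are deferred to Appendices \ref{app:hyper} and \ref{app:virial}.

\section{\textbf{The spacetimes}}\label{sec:spacetimes}

Let $(\mu_i,\phi_i)$, $1\le i\le n$, be polar coordinates on $n$ orthogonal planes of $\R^{D-1}$. If $D$ is even, let $\mu_0$ be the remaining Cartesian coordinate, and put $a_0=0$, $\Xi_0=1$, $d\phi_0=0$. On $S^{D-2}=\{\sum\mu_i^2=1\}$ define
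\begin{gather*}
\Pi(z):=\prod_{i=1}^n(z+a_i^2),\quad \Delta_0(z):=(1-\lambda z)\Pi(z),\quad
\chi:=\sum_i\frac{\mu_i^2}{\Xi_i},\quad
\omega:=\chi\,dt-\sum_i\frac{a_i\mu_i^2}{\Xi_i}d\phi_i,\\
\mathbf h:=\sum_i\frac{z+a_i^2}{\Xi_i}(d\mu_i^2+\mu_i^2d\phi_i^2)
+\frac{\lambda(1-\lambda z)}{\chi}\Big(\sum_i\frac{a_i^2\mu_i\,d\mu_i}{\Xi_i}\Big)^2.
\end{gather*}
We write $z=r^2$. For $D=2n+2$ the metric of \cite{GLPP} in Boyer--Lindquist coordinates is
\begin{equation}\label{even metric}
\begin{gathered}
\g=-\chi(1-\lambda z)dt^2+\frac{2Mr}{S}\omega^2+\frac{S}{\Delta}dr^2+\mathbf h,\\
S:=\Pi(z)\Big(\mu_0^2+\sum_{i=1}^n\frac{z\mu_i^2}{z+a_i^2}\Big),\qquad \Delta:=\Delta_0(z)-2Mr.
\end{gathered}
\end{equation}
For $D=2n+1$ it is
\begin{equation}\label{odd metric}
\begin{gathered}
\g=-\chi(1-\lambda z)dt^2+\frac{2M}{S}\omega^2+\frac{S}{4\Delta}dz^2+\mathbf h,\\
S:=\sum_{i=1}^n\mu_i^2\prod_{j\ne i}(z+a_j^2),\qquad \Delta:=\Delta_0(z)-2Mz.
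\end{gathered}
\end{equation}

\begin{oss}\label{volume}
The volume elements are constant multiples of $S\,dt\,dr\,d\mathrm{vol}_{S^{D-2}}$ and $S\,dt\,dz\,d\mathrm{vol}_{S^{D-2}}$, respectively. For $M=0$ this follows by passing to the static coordinates $\sqrt{(z+a_i^2)/\Xi_i}\,\mu_i$ of the space of constant curvature. The mass term multiplies the determinant of the $(t,\phi)$-block by $\Delta/\Delta_0$ and the radial coefficient by $\Delta_0/\Delta$. Hence the analytic continuations below remain Lorentzian as long as $S>0$.
\end{oss}

\subsection{The Kerr-star spacetime in even dimension}

The vector field
\[
V:=\Pi(z)\,\partial_t+\sum_{i=1}^n\frac{a_i\Delta_0(z)}{z+a_i^2}\,\partial_{\phi_i}
\]
satisfies $\g(V,\cdot)=-\Delta\omega$ and $\omega(V)=S$. Set $dt^*=dt+V(t)\,dr/\Delta$ and $d\phi_i^*=d\phi_i+V(\phi_i)\,dr/\Delta$. In these coordinates the metric is given by \eqref{even metric} with $t^*,\phi_i^*$ in place of $t,\phi_i$ and with $2\omega\,dr$ in place of $S\,dr^2/\Delta$.

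\begin{defn}
The \emph{Kerr-star spacetime} is $K^*=(\R^2\times S^{2n})\setminus\{r=\mu_0=0\}$ with this metric, time-oriented by the null field $-\partial_r^*$. The components of $\{\Delta=0\}$ are its \emph{horizons} and those of $\{\Delta\neq0\}$ its \emph{blocks}. A block is \emph{stationary} if $\Delta>0$ on it.
\end{defn}

On $\{\mu_n=1\}$ we have $\g(\partial_{\phi_n},\partial_{\phi_n})\to-\infty$ as $r\to0^-$. Thus $K^*$ always contains closed timelike curves.

\begin{lem}\label{causal lemma}
\begin{enumerate}
\item In a stationary block, $V$ is timelike and future-directed. So is $\partial_t$ at the points with $r<0$ and $\lambda z<1$.
\item Where $\Delta\le0$, future-directed causal curves satisfy $\dot r\le0$. Equality holds only on a horizon, for vectors parallel to $V$.
\item The integral curves of $V$ on a horizon are null pregeodesics on which $t^*$ is unbounded.
\item $\nabla t$ is timelike on $\{r\ge0,\ \Delta>0\}$.
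\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) follows from \eqref{even metric} and from $\g(V,V)=-\Delta S$, $\g(V,-\partial_r^*)=-S$, $\g(V,\partial_t)=-\Delta\chi$. The gradient $\nabla r=(\Delta\partial_r^*+V)/S$ has squared norm $\Delta/S$, and $\g(\nabla r,-\partial_r^*)=-1$. This gives (2) and shows that a horizon is a null hypersurface with normal $V$. Since $V(t^*)=\Pi>0$, we get (3). In the region of (4) we have $0<\Delta\le\Delta_0$, so
\[
\g^{tt}=-\frac1{\chi(1-\lambda z)}-\frac{\Pi^2}{S}\Big(\frac1\Delta-\frac1{\Delta_0}\Big)<0.\qedhere
\]
\end{proof}

\subsection{The inner block in odd dimension}

On $\{z=r^2>0\}$, the same change of coordinates extends \eqref{odd metric} over the positive zeros of $\Delta$. For a black hole, the first two of these zeros, counted with multiplicity, are the Cauchy horizon and the event horizon. Since $\Delta(0)>0$, the metric is regular at $z=0$ and continues to $z<0$, see \cite[\S1.2.2]{Myers}. The \emph{inner block} is the component of $\{S>0,\ \Delta>0\}$ containing $\{z=0\}$. It is the region behind the Cauchy horizon.

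\section{\textbf{Geodesics in even dimension}}\label{sec:geodesics}

\subsection{Constants of motion}

Let $\gamma$ be a future-directed causal geodesic in a stationary block, with affine parameter $s$. The quantities
\[
m^2:=-\g(\dot\gamma,\dot\gamma),\qquad E:=-\g(\dot\gamma,\partial_t),\qquad L_i:=\g(\dot\gamma,\partial_{\phi_i})
\]
are constant. Define the polynomial
\[
W(z):=E\,\Pi(z)-\sum_{i=1}^na_iL_i\frac{\Delta_0(z)}{z+a_i^2}
\]
of degree at most $n$. Along $\gamma$ we have $W(r^2)=-\g(\dot\gamma,V)>0$.

\subsection{Equations of motion}

Suppose that the $a_i$ are distinct. Then $S=\prod_{\alpha=1}^n(r^2+y_\alpha^2)$ with $a_{\alpha-1}\le y_\alpha\le a_\alpha$. Where these inequalities are strict, the $y_\alpha$ can replace the $\mu_i$ as local coordinates. Put $z_0=r^2$, $z_\alpha=-y_\alpha^2$ and $S_\alpha=\prod_{0\le\beta\le n,\,\beta\ne\alpha}(z_\alpha-z_\beta)$, so that $S_0=S$. By \cite[(31)]{CLP}, the inverse metric evaluated on the momentum is
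\[
\frac1S\Big(\Delta p_r^2-\frac{W(r^2)^2}{\Delta}\Big)
-\sum_{\alpha=1}^n\frac1{S_\alpha}\Big(\Delta_0(z_\alpha)p_{y_\alpha}^2+\frac{W(z_\alpha)^2}{\Delta_0(z_\alpha)}\Big).
\]
Separation of variables gives the following.

\begin{prop}[\cite{FKK}; \cite{Carter2} for $n=1$]\label{equations}
There is a polynomial $U(z)=m^2z^n+\dots$ of degree at most $n$, with coefficients constant along $\gamma$, such that with $P:=W^2-\Delta_0U$ we have
\begin{align}
(S\dot r)^2&=R(r):=W(r^2)^2-\Delta\,U(r^2)=P(r^2)+2Mr\,U(r^2),\label{r eq}\\
(S_\alpha\dot y_\alpha)^2&=-P(z_\alpha),\label{y eq}\\
\dot t&=\frac{\Pi(r^2)W(r^2)}{\Delta S}+\sum_{\alpha=1}^n\frac{W(z_\alpha)}{(1-\lambda z_\alpha)S_\alpha}.\label{t eq}
\end{align}
\end{prop}

The differentiated equation $2S\frac{d}{ds}(S\dot r)=R'(r)$ and its analogues for the $y_\alpha$ hold at turning points too, by continuity in phase space. If $n=1$, the coefficients of $U$ are smooth on the whole phase space of the block. In that case the equations hold for all geodesics, with $y_1=a_1\mu_0$.

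\section{\textbf{Properties of causal geodesics in the negative radial region}}\label{sec:properties}

In this section we assume that $\lambda\ge0$ or $m=0$. We consider future-directed causal geodesics with
\begin{equation}\label{initial}
r(0)=r_0<0,\qquad\Delta(r_0)>0,\qquad\dot r(0)=0.
\end{equation}
We write $\bar z=r_0^2$.

\subsection{The zeros of $P$ and $U$}

\begin{defn}
Such a geodesic is \emph{generic} if the $a_i$ are distinct, all $L_i\ne0$, and $a_{\alpha-1}<y_\alpha(0)<a_\alpha$ and $\dot y_\alpha(0)\ne0$ for all $\alpha$.
\end{defn}

For a generic geodesic, \eqref{r eq} gives
\begin{equation}\label{values}
U(\bar z)=\frac{W(\bar z)^2}{\Delta(r_0)}>0,\qquad P(\bar z)=2M|r_0|U(\bar z)>0.
\end{equation}

\begin{lem}\label{zeros}
For a generic geodesic, the zeros $-b_j$ of $P$ are real and simple, and
\[
-\bar z<b_1<b_2<a_1^2<b_3<b_4<a_2^2<\dots<b_{2n}<a_n^2.
\]
There is one more zero, with $b_{2n+1}>a_n^2$, exactly when $\lambda m^2>0$. Moreover $b_2>0$ and $b_{2\alpha-1}<y_\alpha(0)^2<b_{2\alpha}$. The zeros $-c_\alpha$ of $U$ are real and satisfy $c_\alpha\ge b_{2\alpha}$.
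\end{lem}

\begin{proof}
We have $P(\bar z)>0$, $P(-y_\alpha(0)^2)<0$ and $P(-a_\alpha^2)=W(-a_\alpha^2)^2>0$. These sign changes give $b_1,\dots,b_{2n}$. If $\lambda m^2=0$, then $\deg P\le2n$. Otherwise $P$ has leading term $\lambda m^2z^{2n+1}$, which forces a last zero below $-a_n^2$.

On $(-b_{2\alpha},-b_{2\alpha-1})$ we have $\Delta_0U=W^2-P>0$. Hence $U$ has sign $(-1)^{\alpha-1}$ at the negative points of this interval. So $U$ has a zero in $[-b_{2\alpha+1},-b_{2\alpha}]$ for each $\alpha<n$. If $m=0$, then $\deg U\le n-1$ and there are no others. If $m\ne0$, then $U$ has sign $(-1)^n$ near $-\infty$, so its last zero is at most $-b_{2n}$.
\end{proof}

\subsection{The mean increment of $t$}

The next statement does not assume genericity, and the $a_i$ may coincide.

\begin{prop}\label{averaging}
Let $\gamma$ be a complete future-directed causal geodesic in a stationary block, with $\lambda\ge0$ or $m=0$. Suppose that the closure of the range of $r\circ\gamma$ is a compact interval $[r_0,r_1]$ on which $\Delta>0$, and that $r(0)=r_0<0$. Then there are a continuous function $T>0$ on $[r_0,r_1]$ and a constant $C$ such that
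\begin{equation}\label{increment}
\Big|t(s)-t(0)-\int_0^s\frac{T(r)}{S}\,ds\Big|\le C\qquad\text{for all }s.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: approximation.} Keep $\lambda$, $M$, $m$ and $r_0$ fixed. Perturb the $a_i$ and the initial data to obtain generic geodesics $\gamma_k$ satisfying \eqref{initial} which converge smoothly to $\gamma$ on compact parameter intervals. This is possible because genericity only asks the initial point to lie in an open dense set and the initial vector to avoid finitely many hyperplanes. Quantities belonging to $\gamma_k$ carry the index $k$, except for the zeros of the polynomials.

By Lemma \ref{zeros}, the function
\[
H_k(z):=z\Big(\frac{P_k'}{P_k}-\frac{U_k'}{U_k}\Big)=\sum_j\frac z{z+b_j}-\sum_\alpha\frac z{z+c_\alpha}
\]
satisfies $H_k(\bar z)\ge\bar z/(\bar z+b_1)$. From \eqref{r eq} and \eqref{values},
\[
2r_0S^2\ddot r_k(0)=r_0R_k'(r_0)=P_k(\bar z)\big(2H_k(\bar z)-1\big).
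\]
Here $P_k(\bar z)$ has a positive limit, and $\ddot r(0)\ge0$ because $r_0$ is a minimum. Therefore
\begin{equation}\label{half}
\lim_kH_k(\bar z)\le\tfrac12,\qquad\liminf_kb_1\ge\bar z.
\end{equation}
Pass to a subsequence along which all $b_j$ and $c_\alpha$ converge in $[\bar z,\infty]$. By \eqref{values}, $P_k$ and $U_k$ then converge to polynomials $P$ and $U$ which are positive on $[0,\infty)$. The identities $P=W^2-\Delta_0U$ and \eqref{r eq} hold for $\gamma$ in the limit.

\emph{Step 2: the signs of $R$, $W$ and $E$.} The function $b\mapsto b/(z+b)^2$ decreases for $b\ge z$. Since $c_\alpha\ge b_{2\alpha}$, we get $H_k'\ge0$ on $[0,b_1]$. By \eqref{half}, $\lim H_k\le1/2$ on $[0,\bar z]$. Thus $P/(U\sqrt z)$ is non-increasing on $(0,\bar z]$, and it equals $2M$ at $\bar z$. This means that $R\ge0$ on $[r_0,0]$.

Also $\Delta>0$ on $[r_0,0]$, because $-\Delta_0(z)/\sqrt z$ is increasing wherever it is positive. Since $W(\bar z)>0$, we conclude that
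\begin{equation}\label{W bound}
W^2\ge\Delta U>0\quad\text{and}\quad W>0\qquad\text{for }r\in[r_0,\max(r_1,0)].
\end{equation}
If $\lambda\bar z\ge1$, this gives $E\,\Pi(1/\lambda)=W(1/\lambda)>0$. If $\lambda\bar z<1$, then $E>0$ by Lemma \ref{causal lemma}(1). So we may assume $E_k>0$ and $b_1\geq\bar z/2$ for all $k$.

\emph{Step 3: averaging.} By \eqref{y eq}, along $\gamma_k$ the coordinate $y_\alpha$ stays in $I_\alpha=[\sqrt{b_{2\alpha-1}},\sqrt{b_{2\alpha}}]$ and turns only at the endpoints. We choose a polynomial $J_k$ of degree at most $n-1$ such that $N_k:=W_k-(1-\lambda z)J_k$ satisfies
\begin{equation}\label{periods}
\int_{I_\alpha}\frac{N_k(-y^2)\,dy}{(1+\lambda y^2)\sqrt{-P_k(-y^2)}}=0,\qquad\alpha=1,\dots,n.
\end{equation}
This square linear system is solvable: a solution $J$ of the homogeneous system has $n$ distinct zeros and hence vanishes.

Note that $N_k(1/\lambda)=E_k\Pi_k(1/\lambda)$ if $\lambda\ne0$, and that $N_k$ has leading term $E_kz^n$ if $\lambda=0$. By \eqref{periods}, $N_k$ has a zero $-\zeta_\alpha$ with $b_{2\alpha-1}<\zeta_\alpha<b_{2\alpha}$ for each $\alpha$. Hence
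\[
N_k(z)=E_k\prod_{\alpha=1}^n\frac{\Xi_{\alpha,k}\,(z+\zeta_\alpha)}{1+\lambda\zeta_\alpha}.
\]
Along a further subsequence, $N_k\to N$ and $J_k\to J$, with $N>0$ on $[0,\infty)$.

Lagrange interpolation gives $\sum_{\alpha=0}^nJ_k(z_\alpha)/S_\alpha=0$. Subtracting this from \eqref{t eq}, we obtain along $\gamma_k$
\[
\dot t=\frac1S\Big(\frac{\Pi_kW_k}{\Delta_k}-J_k(r^2)\Big)+\sum_{\alpha=1}^n\frac{N_k(z_\alpha)}{(1-\lambda z_\alpha)S_\alpha}.
\]
We have $ds/S_\alpha=\pm dy_\alpha/\sqrt{-P_k(z_\alpha)}$. So by \eqref{periods}, the $\alpha$-th term of the sum has integral zero over each complete passage of $y_\alpha$ through $I_\alpha$. Any parameter interval contains at most two incomplete passages.

Lemma \ref{hyper} applies to $P_k$ and $N_k$. Indeed, $P_k=W_k^2=N_k^2$ at $z=1/\lambda$ if $\lambda\ne0$, and $P_k$ has leading coefficient $E_k^2-m^2$ if $\lambda=0$. By part (2) of that lemma, the incomplete passages contribute an amount bounded independently of $k$ and $s$. Letting $k\to\infty$ for fixed $s$ gives \eqref{increment} with
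\[
T(r):=\frac{\Pi(r^2)W(r^2)}{\Delta(r)}-J(r^2).
\]

\emph{Step 4: positivity.} Lemma \ref{hyper}(1) and \eqref{half} give, for $0\le z\le\bar z$,
\[
J=\frac{W-N}{1-\lambda z}\le\frac{W-\sqrt P}{1-\lambda z}=\frac{\Pi U}{W+\sqrt P},
\]
where the case $\lambda z=1$ follows by continuity. Together with \eqref{W bound}, this yields
\[
T\ge\frac{\Pi U}{W}-\frac{\Pi U}{W+\sqrt P}>0\qquad\text{on }[r_0,0].
\]
For $0<r\le r_1$ we have $0<\Delta<\Delta_0$, so $T>\Pi W/\Delta_0-J=N/(1-\lambda z)>0$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:even}}}\label{sec:even}

\subsection{Strategy of the proof}

Suppose that there is a bounded causal ray. In \S\ref{sub:reduction} we replace it by a complete geodesic which stays in a compact subset of a stationary block and attains its minimal radius. We then show that $t$ is unbounded on this geodesic, which is a contradiction. The argument has two cases, treated in \S\ref{sub:first} and \S\ref{sub:ads}.

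\subsection{Reduction to a stationary block}\label{sub:reduction}

\begin{lem}\label{reduction}
If $K^*$ contains a bounded causal ray, then there is a complete future-directed causal geodesic $\gamma$ in a compact subset of a stationary block with $r(0)=\min r\circ\gamma<0$. If the ray is null, so is $\gamma$.
\end{lem}

\begin{proof}
Parametrize geodesics by the arc length of an auxiliary Riemannian metric. This defines a local flow on the future-directed causal unit vectors. The limit set of the ray is non-empty, compact and invariant, so it contains a compact minimal set $\mathcal X$. If the ray is null, $\mathcal X$ consists of null vectors. Every forward orbit in $\mathcal X$ is dense in $\mathcal X$.

We now use Lemma \ref{causal lemma}. An orbit in $\mathcal X$ cannot be tangent to a horizon, since $t^*$ would be unbounded on it. If it crossed a horizon $\{r=r_h\}$, it would remain in $\{r<r_h\}$ afterwards and could not approach its own earlier points. Hence $\mathcal X$ lies over a compact subset of a single block.

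Both $r$ and $t$ attain their minimum on $\mathcal X$, so neither has a timelike gradient everywhere on the projection of $\mathcal X$. Therefore the block is stationary and $\min_{\mathcal X}r<0$. Let $\gamma$ be the geodesic defined by a vector at which this minimum is attained. Since $V$ is timelike and $\g(\dot\gamma,V)=-W(r^2)$ is bounded, the affine velocity $\dot\gamma$ stays in a compact set. So $\gamma$ is complete.
\end{proof}

\subsection{Case $\lambda\ge0$ or $m=0$}\label{sub:first}

Proposition \ref{averaging} applies to $\gamma$. The function $T/S$ has a positive lower bound along $\gamma$, so $t(s)\to+\infty$, a contradiction. This proves part (1) of the theorem, and part (2) for $\lambda\ge0$.

\subsection{Case $\lambda<0$, $m\ne0$, $D=4$}\label{sub:ads}

Rescale the metric so that $\lambda=-1$, and write $a=a_1<1$, $y=y_1$ and
\[
U=K+m^2z,\qquad W=W_0+W_1z,\qquad e:=W_1-W_0=(1-a^2)E.
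\]
By Lemma \ref{causal lemma}(1), $e>0$. Define
\[
q:=\sqrt{\max(P(0),0)},\qquad p:=W_0-q,\qquad T(r):=\frac{\Pi W}{\Delta}-p,\qquad Y:=\frac{y^2}{1-y^2}.
\]
From $P(0)=W_0^2-a^2K$ we get
\begin{equation}\label{K bound}
a^2K\ge p^2+2pq.
\end{equation}
We use the parameter $\sigma$ with $d\sigma=ds/S$, which also runs over $\R$. Equation \eqref{t eq} becomes
\begin{equation}\label{t ads}
\frac{dt}{d\sigma}=T(r)+(eY-q).
\end{equation}

\begin{lem}\label{angular}
The integral $\int_0^\sigma(eY-q)\,d\sigma$ is bounded below for $\sigma\ge0$.
\end{lem}

\begin{proof}
We may assume $P(0)>0$. The cubic $P$ has leading coefficient $-m^2$, and $P(-1)=e^2>0$, $P(-y^2)\le0$. Hence
\[
P=m^2(z_+-z)(z+b_1)(z+b_2),\qquad z_+>0,\quad0<b_1\le b_2<1.
\]
Put $Y_j=b_j/(1-b_j)$ and $\bar Y=\sqrt{Y_1Y_2}$. Then $q^2/e^2=P(0)/P(-1)=\bar Y^2z_+/(1+z_+)$, so $q\le e\bar Y$. If $b_1=b_2$, then $Y\equiv\bar Y$ and we are done.

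Otherwise $Y$ is periodic, and it suffices to show that its mean is at least $\bar Y$. With $\beta=1+1/z_+$ and $Y=\bar Y\xi$, the measure $d\sigma$ on a half period is proportional to
\[
\frac{dY}{\sqrt{Y(Y-Y_1)(Y_2-Y)(1+\beta Y)}}
=\frac1{\sqrt{1+\beta\bar Y\xi}}\cdot\frac{d\xi/\xi}{\sqrt{Y_1+Y_2-\bar Y(\xi+\xi^{-1})}}.
\]
The last measure and the range of integration are invariant under $\xi\mapsto1/\xi$. The claim follows because, for $\xi\ge1$,
\[
\frac{\xi-1}{\sqrt{1+\beta\bar Y\xi}}+\frac{\xi^{-1}-1}{\sqrt{1+\beta\bar Y/\xi}}
=\frac{\xi-1}{\sqrt{1+\beta\bar Y\xi}}-\frac{\xi-1}{\sqrt{\xi^2+\beta\bar Y\xi}}\ge0.\qedhere
\]
\end{proof}

\begin{lem}\label{radial}
$\int_0^\sigma T\,d\sigma\to+\infty$ as $\sigma\to+\infty$.
\end{lem}

\begin{proof}
We regard $T$ and $R$ as functions of $x=-r$, and let $I$ be the closure of the range of $x\circ\gamma$. On $I$ we have $R\ge0$. Also $W>0$ on $I$, since $W\ge|m|\sqrt{\Delta S}$ along $\gamma$. If $T>0$ on $I$, there is nothing to prove. Otherwise $p>0$, and hence $W_1=e+p+q>0$. We have
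\[
\Delta T=\Pi N-2Mpx,\qquad N:=W-p(1+z)=(e+q)z+q.
\]
If $q>0$, this shows that $T>0$ for $x\le0$. If $q=0$, then $P(0)\le0$, and $K>0$ by \eqref{K bound}. So $R<0$ for small $x>0$, and $I\subset(0,\infty)$. In both cases $x_*:=\min\{x\in I:T\le0\}$ is positive.

At $x_*$ we have $p\Delta\ge\Pi W\ge a^2(1+z)W$. By \eqref{K bound},
\[
W^2\ge\Delta K\ge(1+z)(p+2q)W.
\]
Thus $N\ge2q(1+z)$ and $2Mpx\ge\Pi N\ge2a^2q$ at $x_*$. The function $N-2q(1+z)$ is affine in $z$ and non-positive at $z=0$. Therefore
\begin{equation}\label{outer}
N\ge2q(1+z)\quad\text{and}\quad Mpx\ge a^2q\qquad\text{for all }x\ge x_*.
\end{equation}
For $x>0$ define
\begin{equation}\label{Phi}
w:=\sqrt{\Delta_0/\Delta},\qquad\varphi:=\frac{w}{x(1+z)(1+w)},\qquad
\Phi:=W_1T+R\,\partial_x\varphi+\tfrac12\varphi\,\partial_xR.
\end{equation}
By Lemma \ref{virial}, $\Phi>0$ on $I\cap[x_*,\infty)$. Choose $x_{**}\in(0,x_*)$ with $\Phi>0$ on $I\cap[x_{**},\infty)$. Let $\psi$ be smooth and non-decreasing, with $\psi=0$ for $x\le x_{**}$ and $\psi=1$ for $x\ge x_*$. The radial equations give
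\[
W_1T+\frac d{d\sigma}\Big(\psi\varphi\frac{dx}{d\sigma}\Big)=(1-\psi)W_1T+\psi\Phi+\varphi R\,\partial_x\psi.
\]
The right-hand side is a continuous positive function on $I$, and $\psi\varphi\,dx/d\sigma$ is bounded. Integrating in $\sigma$ proves the lemma.
\end{proof}

By \eqref{t ads} and Lemmas \ref{angular} and \ref{radial}, $t$ is unbounded on $\gamma$. This contradiction completes the proof of Theorem \ref{thm:even}. \qed

\section{\textbf{Proof of Theorem \ref{thm:odd}}}\label{sec:odd}

\subsection{A geodesic orbit of $\partial_{\phi_1}$}

Let $D=2n+1\ge5$ and $Q(z):=\prod_{j=2}^n(z+a_j^2)$. On $\Sigma:=\{\mu_1=1,\ z>-a_2^2\}$ we have $S=Q(z)>0$, and \eqref{odd metric} gives
\[
\Xi_1\,\g(\partial_{\phi_1},\partial_{\phi_1})=\ell(z):=z+a_1^2+\frac{2Ma_1^2}{\Xi_1Q(z)}.
\]
The function $\ell$ is strictly convex on $(-a_2^2,\infty)$ and tends to $+\infty$ at both ends. Let $z_c$ be its minimum point.

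\begin{prop}\label{circle}
Suppose that $\Delta>0$ on $[-a_2^2,0]$ and $\ell(z_c)\le0$. Then the orbits of $\partial_{\phi_1}$ in $\Sigma\cap\{z=z_c\}$ are closed geodesics in the inner block. They are timelike if $\ell(z_c)<0$ and null if $\ell(z_c)=0$.
\end{prop}

\begin{proof}
Since $\ell(z_c)\le0$, we have $z_c<0$. Both $S$ and $\Delta$ are positive on $\Sigma\cap\{z_c\le z\le0\}$, so the orbits lie in the inner block.

The function $G=\g(\partial_{\phi_1},\partial_{\phi_1})$ is invariant under the rotations in $\phi_2,\dots,\phi_n$, whose common fixed set is $\{\mu_1=1\}$. Hence $\nabla G$ is tangent to $\Sigma$ along $\Sigma$. There $G=\ell(z)/\Xi_1$, so $\nabla G=0$ at $z=z_c$. Killing's equation gives $\nabla_{\partial_{\phi_1}}\partial_{\phi_1}=-\frac12\nabla G=0$.
\end{proof}

\subsection{Case $\lambda=0$}

Suppose that $\Delta$ has a zero $z_h>0$. Then $2M=\Pi(z_h)/z_h>Q(0)$. On $[-a_2^2,-a_1^2]$ we get $|\Pi(z)|\le|z|Q(0)<2M|z|$, so $\Delta>0$ there. Clearly $\Delta>0$ on $[-a_1^2,0]$ as well. Thus every black hole satisfies the first hypothesis of Proposition \ref{circle}.

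For $D=5$ we find
\[
z_c=a_1\sqrt{2M}-a_2^2,\qquad\ell(z_c)=2a_1\sqrt{2M}-(a_2^2-a_1^2),
\]
which proves the statements concerning \eqref{threshold}.

For general $n$, fix $a_2<\dots<a_n$, and take $M$ so large that $\Delta(1)<0$ for all $a_1\in(0,a_2]$. The polynomial $\Delta$ is strictly convex on $[0,\infty)$ and $\Delta(0)>0$. So it has exactly two positive zeros, both simple. If $a_1=a_*$ is small enough, then $\ell(-a_2^2/2)<0$. If $a_1=a_2$, then $\ell(z_c)>0$. By continuity, $\ell(z_c)=0$ for some $a_1\in(a_*,a_2)$. Proposition \ref{circle} gives a closed null geodesic for this value. It gives closed timelike geodesics for all parameters near $(M,a_*,a_2,\dots,a_n)$.

\begin{oss}
For example, let $D=5$, $a_1=1$ and $a_2=5$. There are two non-degenerate horizons when $2M>36$. For $2M=49$ the $\phi_1$-circles in $\Sigma$ at $z=-18$ are closed timelike geodesics. For $2M=144$ those at $z=-13$ are closed null geodesics.
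\end{oss}

\subsection{Case $\lambda\ne0$}

Consider the compact family $a_1\in[a_*,a_2]$ above. For small $|\lambda|$, the first two positive zeros of $\Delta$ remain simple, $\Delta$ remains positive on $[-a_2^2,0]$, and $\ell(z_c)$ keeps its signs at the two ends of the family. So the same conclusions hold. Finally, for $c>0$ the substitution
\[
(t,z,a_i,M,\lambda)\mapsto(ct,c^2z,ca_i,c^{2n-2}M,c^{-2}\lambda)
\]
multiplies $\g$ by $c^2$. This extends the result to every $\lambda$. \qed

\appendix

\section{An inequality for hyperelliptic integrals}\label{app:hyper}

\begin{lem}\label{hyper}
Let $P$ and $N$ be real polynomials with positive leading coefficients and $\deg N=n$. Suppose that $\deg P=2n$, or that $\deg P=2n+1$ and $\lambda>0$. Suppose that the zeros $-b_j$ of $P$ are real and simple, with $0<b_1<b_2<\cdots$ and $1+\lambda b_{2n}>0$. Assume that the functions
\[
v_\alpha(y):=\int_{\sqrt{b_{2\alpha-1}}}^y\frac{N(-\eta^2)\,d\eta}{(1+\lambda\eta^2)\sqrt{-P(-\eta^2)}},
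\qquad y\in I_\alpha=[\sqrt{b_{2\alpha-1}},\sqrt{b_{2\alpha}}],
\]
vanish at $\sqrt{b_{2\alpha}}$ for $\alpha=1,\dots,n$. Assume also that $N(1/\lambda)^2=P(1/\lambda)$ if $\lambda\ne0$, and that $\lim_{z\to\infty}N^2/P\ge1$ if $\lambda=0$.
\begin{enumerate}
\item For $0\le z\le b_1$ with $\lambda z\ne1$, we have $\big(N(z)-\sqrt{P(z)}\big)/(1-\lambda z)\ge0$.
\item Fix $\lambda$ and consider a convergent sequence of such pairs $(P,N)$. Suppose that $P(0)$, $b_1$ and $1+\lambda b_{2n}$ stay away from zero and that $b_{2n}$ is bounded. Then the $v_\alpha$ are uniformly bounded.
\end{enumerate}
\end{lem}

\begin{proof}
By the hypothesis on the $v_\alpha$, the zeros $-\zeta_\alpha$ of $N$ satisfy $b_{2\alpha-1}<\zeta_\alpha<b_{2\alpha}$. On $\mathbb H=\{\re x>0\}$ define
\[
A(x):=\frac{N(x^2)}{\sqrt{P(x^2)}},\qquad f(x):=\frac{A(x)-1}{1-\lambda x^2},\qquad F(x):=\int_0^xf,
\]
where the square root is positive for $x>0$.

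We first show that $\re A>0$. For $z=x^2$ in the upper half-plane, $\vartheta(b):=\arg(z+b)\in(0,\pi)$ decreases in $b$, and
\[
2\arg A=\sum_{\alpha=1}^n\big(\vartheta(\zeta_\alpha)-\vartheta(b_{2\alpha})\big)
-\Big[\sum_{\alpha=1}^n\big(\vartheta(b_{2\alpha-1})-\vartheta(\zeta_\alpha)\big)+\vartheta(b_{2n+1})\Big].
\]
The last term is omitted if $\deg P=2n$. By interlacing, both the first sum and the bracket lie in $(0,\pi)$. So $|\arg A|<\pi/2$, and by conjugation this holds on all of $\mathbb H$.

It follows that $A=1$, rather than $-1$, at the points of $\overline{\mathbb H}$ with $\lambda x^2=1$. Thus $f$ is holomorphic on $\mathbb H$. Its only singularities on the boundary are the integrable ones at $\pm i\sqrt{b_j}$. At infinity $f=c+O(|x|^{-2})$, where $c=0$ if $\lambda\ne0$ and $c\ge0$ if $\lambda=0$. Hence $F-cx$ is bounded and continuous on $\overline{\mathbb H}$.

Let $v(y):=\re F(iy)$, which is even and vanishes at $0$. If $y>0$ and exactly $j$ of the numbers $b_1,b_2,\dots$ lie below $y^2$, the boundary value of the square root is $i^j\sqrt{|P(-y^2)|}$. So $v'=0$ when $j$ is even, while
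\[
v'(y)=\frac{(-1)^{\alpha-1}N(-y^2)}{(1+\lambda y^2)\sqrt{-P(-y^2)}}\qquad\text{when }j=2\alpha-1.
\]
On $I_\alpha$, the function $v$ therefore increases from $0$ up to $y=\sqrt{\zeta_\alpha}$ and then decreases to $0$. In particular $v=|v_\alpha|$ there. If $b_{2n+1}$ exists, $v$ increases for $y^2>b_{2n+1}$. Thus $v\ge0$ everywhere, and $v=0$ for $y^2\le b_1$.

Differentiating the Poisson formula for $\re(F-cx)$ along the positive real axis gives
\[
f(x)=c+\frac1\pi\int_{y^2\ge b_1}v(y)\,\frac{y^2-x^2}{(x^2+y^2)^2}\,dy.
\]
This is non-negative for $0<x\le\sqrt{b_1}$, which proves (1).

For (2), let $x_y(\tau)$ solve $dx/d\tau=1-\lambda x^2$ with $x_y(0)=iy$, where $0\le y\le\sup\sqrt{b_{2n}}$. The initial velocity $1+\lambda y^2$ has a positive lower bound. So for a fixed small $\tau_0>0$ these curves lie in $\mathbb H$ for $0<\tau\le\tau_0$, and their endpoints form a compact subset of $\mathbb H$. Along them $\frac d{d\tau}\re F=\re A-1\ge-1$. Hence
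\[
0\le v(y)\le\re F(x_y(\tau_0))+\tau_0.
\]
The functions $f$ of the sequence are holomorphic on the union of $\mathbb H$ and a fixed disc about $0$. They converge locally uniformly there, using the maximum principle near $\lambda x^2=1$. So the right-hand side is uniformly bounded.
\end{proof}

\begin{oss}
For null geodesics with $n=1$ and $\lambda=0$, part (1) at $z=0$ says that the mean of $y^2$ is at least $\sqrt{b_1b_2}$. Up to strictness, this is the inequality $\mathcal E(x)>\mathcal K(x/(x-1))$ of \cite{S1}.
\end{oss}

\section{The radial inequality in Kerr--anti-de Sitter}\label{app:virial}

We use the notation of \S\ref{sub:ads}.

\begin{lem}\label{virial}
Suppose that $p>0$ and that \eqref{K bound} holds. Then the function $\Phi$ in \eqref{Phi} is positive at every $x>0$ at which $R\ge0$ and the two inequalities in \eqref{outer} hold.
\end{lem}

\begin{proof}
We have $0<w<1$. Introduce
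\begin{gather*}
u=\frac z{1+z},\quad\varepsilon=\frac{a^2}{\Pi},\quad\delta=1+2u-2\varepsilon,\quad
k=\frac{p(1+z)}W,\quad\kappa=\frac kw,\quad\eta=\frac qW,\\
\theta=\frac{W_0}W=k(1-u)+\eta,\quad X=\frac{\Delta K}{W^2},\quad\rho=\frac R{W^2},\quad d=(1+w)(w-\kappa).
\end{gather*}
Direct differentiation gives
\begin{gather*}
x\partial_x\log\Delta=1+w^2\delta,\qquad x\partial_x\log\varphi=-1-2u+\tfrac12\delta(1-w),\\
\frac{x\partial_xR}{2W^2}=X+\tfrac12-2\theta-\tfrac12w^2\delta+\tfrac12\rho(3+w^2\delta).
\end{gather*}
Hence $\Phi=\varphi W^2\Psi/x$, where
\[
\Psi=(1-\theta)d+X+\tfrac12-2\theta-\tfrac12w^2\delta+\rho\big[1-u-\varepsilon-\tfrac12\delta w(1-w)\big].
\]
Since $a<1$, we have $\tau:=\varepsilon/(1-u)\le1$. Inequality \eqref{K bound} reads
\[
X\ge\frac{\kappa^2}{\tau}+2\eta Z,\qquad Z:=\frac{p\Delta}{a^2W}=\frac{\kappa}{w\varepsilon}.
\]
In particular $0\le\rho\le1-X\le1-\kappa^2$. From $\delta\le3u+2(1-u-\varepsilon)$ we see that the last term of $\Psi$ is at least $-\frac32uw(1-w)(1-\kappa^2)$. Moreover, writing $(\cdot)_+$ for the positive part,
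\[
\frac{\kappa^2}\tau+w^2\varepsilon\ge u\kappa^2+(1-u)\Big(\frac{\kappa^2}\tau+w^2\tau\Big)
\ge u\kappa^2+(1-u)\big(2k+(\kappa-w)_+^2\big).
\]
Combining these estimates, we obtain
\begin{equation}\label{Psi}
\Psi\ge(1-u)\Psi_0+u\Psi_1-\eta(2+d-2Z),
\end{equation}
where
\begin{align*}
\Psi_0&=(1-k)d+\tfrac12(1-w^2)+(\kappa-w)_+^2,\\
\Psi_1&=\big(1+\tfrac32w(1-w)\big)\kappa^2-(1+w)\kappa+w^2-\tfrac12w+\tfrac12.
\end{align*}

We claim that $\Psi_1\ge(1-w^2)/10$. The difference is a quadratic in $\kappa$ with positive leading coefficient and discriminant $-\frac15(1-w)(3-5w-15w^2+33w^3)$. The discriminant is negative because
\[
3-5w-15w^2+33w^3=33w\big(w-\tfrac12\big)^2+\big(18w^2-\tfrac{53}4w+3\big),
\]
and the last quadratic has no real zeros.

\emph{Case 1: $\kappa\ge w$.} Here $d\le0$ and $Z\ge1$, so $2+d-2Z\le0$. Since $1-k\le1-w^2$,
\begin{align*}
\Psi_0&\ge(\kappa-w)^2-(1+w)(1-w^2)(\kappa-w)+\tfrac12(1-w^2)\\
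&\ge(1-w^2)\big[\tfrac12-\tfrac14(1+w)^3(1-w)\big]>0,
\end{align*}
where we used $(1+w)^3(1-w)\le27/16$. So $\Psi>0$ by \eqref{Psi}.

\emph{Case 2: $\kappa<w$.} Here $d>0$ and $k<1$. By \eqref{outer}, we have $\eta=j(1-k)/2$ with $0\le j\le1-u$, and
\[
Z=\frac k\varepsilon+\frac{2Mpx}{a^2W}\ge k+2\eta.
\]
Also $1-k=1-w^2+w(w-\kappa)\le1-w^2+d/2$, so $(1-k)^2\le1-w^2+(1-k)d/2$. Therefore
\[
\eta(2+d-2Z)\le j(1-j)(1-k)^2+\tfrac12j(1-k)d\le j(1-j)(1-w^2)+j(1-k)d.
\]
Inserting this in \eqref{Psi} and using $j\le1-u$, we get
\[
\Psi\ge(1-w^2)\Big[\frac{1-u}2+\frac u{10}-j(1-j)\Big]
\ge(1-w^2)\Big[\Big(j-\frac3{10}\Big)^2+\frac1{100}\Big]>0.\qedhere
\]
\end{proof}

\end{document}
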